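\documentclass[a4paper,10pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{Entropy and sharp density bounds for polynomial-weighted expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $b\ge2$ be an integer and let $p\in\Q[x]$ have degree $d\ge1$. Wang proved
that an infinite set $S$ for which $\sum_{n\in S}p(n)b^{-n}$ is rational
occupies a positive proportion of every window $(N,N+W]$ with $N$ large and
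$N^\theta\le W\le N$. We prove that such a set is either eventually periodic or
has entropy at least $(1-\eps)\lambda^{-1}(\log b)(\log W)/\log N$ on every
window with $C\log N\le W\le N$. Here $\lambda=2$ for $d=1$, and
$\lambda<(2+\sqrt2)d$ in general. For $b>2^\lambda$ the sum is therefore
rational exactly when $S$ is eventually periodic. In every base, the optimal
constant in Wang's theorem is asymptotic to $(d+1)/\log_bQ$, where $Q$ bounds
the part of the denominator prime to $b$, and positive density persists on
almost all windows of logarithmic length. When terms may be repeated a bounded
number of times, we determine the least possible density at every scale up to
a logarithmic factor, and show that the range $W\ge N^\theta$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

We write $\N=\{1,2,\ldots\}$, and logarithms are natural unless a base is
shown. Fix an integer $b\ge2$ and a polynomial $p\in\Q[x]$ of degree $d\ge1$.
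For $S\subseteq\N$, put
\[
 \Phi_{b,p}(S)=\sum_{n\in S}p(n)b^{-n}.
\]
This number is rational if $S$ is eventually periodic. For a constant weight
the converse is classical. A growing weight creates carries of unbounded
length, and the converse can fail. We study how much the rationality of
$\Phi_{b,p}(S)$ still says about $S$. It turns out that a set which is not
eventually periodic must have positive entropy, with a lower bound that does
not depend on the rational value.

The standard approach to such series rests on the integrality of scaled tails,
as in the work of Erd\H{o}s and Straus~\cite{ErdosStraus}. Kaneko, Suzuki and
Tachiya~\cite{KST} give recent criteria for sparse series. For canonical
expansions of algebraic irrationals, Adamczewski and
Bugeaud~\cite{AdamczewskiBugeaud} obtained superlinear block complexity. Our
complexity bounds are exponential, and they concern the indicator sequence of
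$S$ instead of the canonical digits of the sum.

The case $b=2$, $p(x)=x$ goes back to Erd\H{o}s, who asked whether an infinite
set of density zero always gives an irrational sum; see~\cite{ErdosGraham}.
Partial answers under gap conditions are due to Erd\H{o}s~\cite{Erdos1981} and
to Borwein and Loring~\cite{BorweinLoring}. Finite representations are studied
further in~\cite{TUZ}. Wang~\cite{Wang} answered the question for all $b$ and
$p$. Let $A_p$ be the least positive integer with $A_pp\in\Z[x]$. For
$\eta\in\Q$, let $Q(\eta)$ be the largest divisor prime to $b$ of the
denominator of $A_p\eta$. Wang's theorem states that if $S$ is infinite,
$\eta=\Phi_{b,p}(S)$ is rational and $0<\theta\le1$, then
\begin{equation}\label{eq:wang}
 |S\cap(N,N+W]|\ge cW\qquad(N^\theta\le W\le N)
\end{equation}
for large $N$, with an unspecified $c>0$ depending on $b,p,\theta$ and
$Q(\eta)$. It is noted there that $c$ cannot be uniform in $\eta$, and that the
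method does not extend to polylogarithmic windows.

We strengthen the conclusion of~\eqref{eq:wang} from density to entropy, find
the asymptotically optimal $c$, and obtain bounds down to $W\asymp\log N$. In
bases $b>2^\lambda$, with $\lambda$ as in~\eqref{eq:lambda} below, we classify
the rational sums completely. For linear weights this covers every $b\ge5$.

Three ideas are taken from~\cite{Wang}: the integer carry, the locking of
repeated words onto polynomial graphs, and the count of those graphs by the
size of a denominator. No result of that paper is used. We replace its
dynamics of the leading coefficient by a comparison of the graph with a whole
tail polynomial. For linear weights, locking then needs words of length only
$(2+o(1))\log_bN$. An initial segment of the word, of length about twice the
logarithm of the denominator, determines the graph, and a graph of bounded
denominator forces exact periodicity. The determinant argument follows the
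methods of Bombieri and Pila~\cite{BombieriPila} and of Huxley and
Sargos~\cite{HuxleySargos}; see also~\cite{Letendre}. The spacing lemma is a
form of the estimates of Konyagin and Steger~\cite{KonyaginSteger} and
Coppersmith~\cite{Coppersmith}.

Two questions remain open. For sets in bases $b\le2^\lambda$, we do not decide
whether \emph{every} large polylogarithmic window has density bounded below.
We prove this for almost all windows, disprove it when bounded repetitions are
allowed, and give a local obstruction for sets in
Proposition~\ref{prop:sets}. We also do not know whether the classification
holds in every base $b\ge3$. Section~2 proves the locking lemma, Section~3
derives the lower bounds, and Section~4 contains the constructions.

Put
\begin{equation}\label{eq:lambda}
 \lambda=\min_{k\in\N}\left(2d+k-1+\frac{d(d-1)}{2k}\right).
\end{equation}
Then $\lambda=2$ for $d=1$ and $\lambda=5$ for $d=2$. In general
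$2d\le\lambda<(2+\sqrt2)d$, as one sees for $d\ge2$ by taking
$k=\lceil\sqrt{d(d-1)/2}\,\rceil$. Given a sequence $(a_n)$ and $r\ge0$, let
$h_r(N,W)$ be the conditional Shannon entropy of $a_n$ given
$(a_{n-r},\ldots,a_{n-1})$, where $n$ is uniform on the integers of $(N,N+W]$.
Write $h(t)=-t\log t-(1-t)\log(1-t)$. For the indicator of a set,
$h_0(N,W)=h(|S\cap(N,N+W]|/W)$.

\begin{theorem}[Window entropy]\label{thm:main}
Let $(a_n)$ be a sequence in $\{0,\ldots,b-1\}$ that is not eventually
periodic, and suppose that $\eta=\sum_{n\ge1}a_np(n)b^{-n}$ is rational. For
every $0<\eps<1$ and every integer $r\ge0$ there are constants $C$ and $N_0$
such that
\[
 h_r(N,W)\ge(1-\eps)\,\frac{\log b}{\lambda}\cdot\frac{\log W}{\log N}
\]
for all integers $N\ge N_0$ and $C\log N\le W\le N$. The constant $C$ depends
only on $d,\eps$, and $N_0$ only on $b,p,\eta,\eps,r$.
\end{theorem}

If $b\le2^\lambda$ and $0<\theta\le1$, define $\delta_\theta\in(0,1/2]$ by
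$h(\delta_\theta)=\theta\lambda^{-1}\log b$.

\begin{corollary}[Periodicity and density]\label{cor:main}
If $b>2^\lambda$, then $\Phi_{b,p}(S)$ is rational if and only if $S$ is
eventually periodic. In any base, suppose that $\Phi_{b,p}(S)$ is rational and
$S$ is not eventually periodic. Then $\mathbf1_S$ has at least $b^{j/\lambda}$
different blocks of each length $j$, and for fixed $0<\theta\le1$,
\[
 \delta_\theta-o(1)\le\frac{|S\cap(N,N+W]|}{W}\le1-\delta_\theta+o(1)
\]
as $N\to\infty$, uniformly for $N^\theta\le W\le N$.
\end{corollary}

\begin{proof}
By the chain rule, the empirical distribution of the blocks of length $j$ in
$(N,2N]$ has entropy $\sum_{r<j}h_r(N,N)+o(1)$. Theorem~\ref{thm:main}
therefore gives at least $b^{j/\lambda}$ blocks. Taking $j=1$ gives
$b\le2^\lambda$, which proves the first assertion. The density bounds are the
case $r=0$ of the theorem.
\end{proof}

In particular, if $\sum_{n\in S}n2^{-n}$ is rational, then either $S$ is
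eventually periodic or its lower and upper densities lie in $[0.11,0.89]$.

To describe the best constant in~\eqref{eq:wang}, let $c_\theta(Q)$ be the
infimum of
\[
 \liminf_{N\to\infty}\ \min_{N^\theta\le W\le N}\frac{|S\cap(N,N+W]|}{W}
\]
over all infinite $S$ for which $\eta=\Phi_{b,p}(S)$ is rational and
$Q(\eta)\le Q$.

\begin{theorem}[The optimal constant]\label{thm:constant}
Fix $0<\theta\le1$. For all $Q$ sufficiently large in terms of $b,p,\theta$,
we have $c_\theta(Q)=c_1(Q)$ and
\[
 \frac1{c_\theta(Q)}=\frac{\log_bQ}{d+1}+O_{b,p}(\log\log Q).
\]
\end{theorem}

\begin{theorem}[Logarithmic windows]\label{thm:almostall}
Suppose that $\Phi_{b,p}(S)$ is rational and $S$ is not eventually periodic.
For every $0<\delta<\delta_1$ there are $C=C(b,d,\delta)$ and a set
$\mathcal E\subseteq\N$ of density zero such that
\[
 |S\cap(N,N+W]|\ge\delta W\qquad(N\notin\mathcal E,\ C\log N\le W\le N).
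\]
\end{theorem}

The last theorem allows each term to occur up to $H$ times. Its first part
includes sets, as the case $H=1$, and contains~\eqref{eq:wang}.

\begin{theorem}[The optimal range]\label{thm:range}
Consider integer sequences $0\le a_n\le H$ with infinite support $S$ for which
$\eta=\sum_{n\ge1}a_np(n)b^{-n}$ is rational.
\begin{enumerate}
\item There are $c=c(b,p,H,Q(\eta))>0$, $C=C(d)$ and $N_0=N_0(b,p,H,\eta)$ such
that, for $N\ge N_0$ and $C\log N\le W\le N$,
\[
 |S\cap(N,N+W]|\ge\frac{c\,\theta}{\log(e/\theta)}\,W,
 \qquad\text{where }\theta=\frac{\log W}{\log N}.
\]
\item There are $H$ and $C'$, depending only on $b,p$, with the following
property. Let $\phi(N)$ be nonincreasing and tend to zero, with
$N^{\phi(N)}\ge\log N$ for large $N$. Then some such sequence satisfies, for
infinitely many $N$,
\[
 |S\cap(N,N+W]|\le C'\phi(N)W\qquad(1\le W\le N^{\phi(N)}).
\]
\end{enumerate}
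\end{theorem}

Thus~\eqref{eq:wang} holds with bounded repetitions, and in that generality
$N^\theta$ cannot be replaced by any function of size $N^{o(1)}$.

We may assume that $p$ has positive leading coefficient. In Sections~2 and~3,
$(a_n)$ is an integer sequence in $[0,H]$ with infinite support and rational
sum $\eta$, and
\[
 w=Q(\eta)A_pp\in\Z[x].
\]
Implied constants may depend on $b,w,H$ and on the fixed auxiliary parameters.
The threshold in ``$N$ large'' may also depend on $\eta$. Neither depends on
$W$ or otherwise on the sequence.

\section{Carries and polynomial locking}

For a polynomial $f$, let $[x^i]f$ denote its $i$th coefficient and put
$\|f\|=\max_i|[x^i]f|$. The \emph{denominator} of $f\in\Q[x]$ is the least
$q\in\N$ with $qf\in\Z[x]$. The \emph{$j$-word at $n$} is
$(a_{n+1},\ldots,a_{n+j})$. To a sequence $\alpha=(\alpha_j)_{j\ge1}$ in
$[0,H]$ attach the real polynomial
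\[
 F_\alpha(x)=\sum_{j\ge1}\alpha_jw(x+j)b^{-j}.
\]
It has degree at most $d$ and bounded coefficients. Write $F_n$ for the
polynomial attached to $(a_{n+j})_{j\ge1}$, and put $R_n=F_n(n)$.

\begin{lemma}[Carries]\label{lem:carries}
For large $n$, the number $R_n$ is a positive integer, and
$R_{n+1}=bR_n-a_{n+1}w(n+1)$. If $\alpha$ and $\beta$ agree in their first $j$
terms, then
\begin{equation}\label{eq:close}
 \|F_\alpha-F_\beta\|\ll(j+1)^db^{-j},\qquad
 |F_\alpha(x)-F_\beta(x)|\ll(x+j+1)^db^{-j}\quad(x\ge0).
\end{equation}
\end{lemma}

\begin{proof}
We have $R_n=b^nQ(\eta)A_p\eta-\sum_{i\le n}a_iw(i)b^{n-i}$. This gives the
recurrence, and it gives integrality because the denominator of
$Q(\eta)A_p\eta$ divides a power of $b$. Positivity holds because $w$ is
eventually positive and the support is infinite. The bounds~\eqref{eq:close}
follow by summing the terms of index greater than $j$.
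\end{proof}

\begin{lemma}[Spacing of integral values]\label{lem:spacing}
Let $e\ge1$ and $J\ge2$ be integers, and let $P\in\Q[x]$ have degree at most
$e$ and denominator $q$. Any set of $eJ$ integers at which $P$ takes integer
values has diameter at least $q^{(1-1/J)/e}$.
\end{lemma}

\begin{proof}
Put $M=eJ$, and let $Z$ be the diameter of the set. Let $\mathcal L$ be the
lattice of rational polynomials of degree less than $M$ that take integer
values on the set, and let $\mathcal L_0=\mathcal L\cap\Z[x]$. Evaluation
identifies $\mathcal L$ with $\Z^M$, so the Vandermonde formula gives
$[\mathcal L:\mathcal L_0]\le Z^{M(M-1)/2}$.

Put $\mathcal L_j=\mathcal L\cap q^{-j}\Z[x]$. For $1\le j<J$, this lattice
contains $gP^j$ whenever $g\in\Z[x]$ has degree less than $M-ej$. If
$gP^j\in\mathcal L_{j-1}$, then $q$ divides $g(qP)^j$. The content of $qP$ is
prime to $q$, so Gauss's lemma gives $q\mid g$. Hence
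$[\mathcal L_j:\mathcal L_{j-1}]\ge q^{M-ej}$. Multiplying over $j$, we get
$Z^{M(M-1)/2}\ge q^{M(J-1)/2}$, and so $Z\ge q^{(J-1)/M}$.
\end{proof}

Let $k$ attain the minimum in~\eqref{eq:lambda}, and put $K=\lambda-d$. Then
\[
 kK=\binom{d+k}2+\binom k2,\qquad K\ge d+k-1.
\]
Fix $0<\gamma<1$ and an integer $J\ge1+4(d+k)/\gamma$. For $2\le W\le N$, set
\[
 I=[N,N+W]\cap\Z,\qquad \ell=\lceil(\lambda+\gamma)\log_bN\rceil.
\]

\begin{lemma}[Integer points near a polynomial]\label{lem:near}
Let $N$ be large, let $E\subseteq I$, and let $F\in\R[x]$ have degree at most
$d$. Suppose that $y_n\in\Z$ and $|y_n-F(n)|\ll N^{-K-\gamma}$ for $n\in E$.
Then either $|E|\ll W^\gamma$, or some $P\in\Q[x]$ of degree at most $d+k-1$
satisfies $P(n)=y_n$ for all but at most $k-1$ elements of $E$.
\end{lemma}

\begin{proof}
Translate $I$ to $[0,W]$. After subtracting an integer polynomial from $F$,
and its values from the $y_n$, we may assume that $\|F\|\le1$. Then
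$y_n\ll W^d$. We may also assume that $|E|\ge d+2k$. Consider the integer
matrix with rows
\[
 (1,n,\ldots,n^{d+k-1},\,y_n,ny_n,\ldots,n^{k-1}y_n),\qquad n\in E.
\]
Real column operations replace $y_n$ by $y_n-F(n)$ throughout. Every maximal
minor is thus $O(W^{kK}N^{-k(K+\gamma)})$, and so is zero for large $N$.
Cramer's rule now gives $A,B\in\Z[x]$, not both zero, with
\[
 \deg A<k,\qquad \deg B<d+k,\qquad \|A\|,\|B\|\ll W^{O(1)},\qquad
 A(n)y_n=B(n)\quad(n\in E).
\]
Since $|E|\ge d+k$, we have $A\ne0$. Divide $A$ and $B$ by their primitive
greatest common divisor to obtain $A_1,B_1\in\Z[x]$, coprime over $\Q$. Their
coefficients are still $O(W^{O(1)})$, by multiplicativity of the Mahler
measure. The relation $A_1(n)y_n=B_1(n)$ holds outside the at most $k-1$ zeros
of the cancelled factor.

If $A_1$ is constant, take $P=B_1/A_1$. Otherwise the relation forces $A_1(n)$
to divide the resultant of $A_1$ and $B_1$, a nonzero integer of size
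$O(W^{O(1)})$. Each value of $A_1$ is taken fewer than $k$ times, so the
divisor bound gives $|E|\ll W^\gamma$.
\end{proof}

Let $P\in\Q[x]$ have degree at most $d$ and denominator $q$. We say that
$n\in I$ is \emph{locked to $P$} if $P(n)=R_n$, if $P$ takes integer values at
$dJ$ or more points of $I$, and if
\begin{equation}\label{eq:locked}
 |[x^i](P-F_n)|\le q^{-1}N^{-i-\gamma/2}\qquad(0\le i\le d).
\end{equation}
In this case Lemma~\ref{lem:spacing} gives
\begin{equation}\label{eq:qbound}
 q^{(1-1/J)/d}\le W,\qquad q\le N^{d+\gamma/4}.
\end{equation}

\begin{lemma}[Locking]\label{lem:locking}
For large $N$, each word of length $\ell$ occurs at only $O(W^\gamma)$
positions of $I$ that are not locked to any polynomial.
\end{lemma}

\begin{proof}
Let $E\subseteq I$ be the set of positions with the given $\ell$-word. We may
assume that $|E|$ exceeds a large multiple of $W^\gamma$. By~\eqref{eq:close},
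\begin{equation}\label{eq:sameword}
 |R_m-F_n(m)|\ll N^db^{-\ell}\le N^{-K-\gamma}\qquad(m,n\in E).
\end{equation}
Lemma~\ref{lem:near} gives $P\in\Q[x]$ with $P(m)=R_m$ on a set $E'\subseteq E$
that omits at most $k-1$ points. Let $q$ be its denominator and put
$e=\max(d,\deg P)$, so that $e\le d+k-1\le K$.

We may assume that $|E'|>e^2J$. Taking every $(eJ)$th element of $E'$ and
applying Lemma~\ref{lem:spacing}, we find $e+1$ nodes in $E'$ whose mutual
distances are at least $Z=q^{(1-1/J)/e}$. Since $Z\le N$, we have
$q^{1/J}\le N^{e/(J-1)}\le N^{\gamma/4}$, and hence $Z^e\ge qN^{-\gamma/4}$.
For $n\in E'$, apply Lagrange interpolation to $P-F_n$ at these nodes.
By~\eqref{eq:sameword},
\[
 |[x^i](P-F_n)|\ll N^{-K-\gamma}N^{e-i}Z^{-e}\le q^{-1}N^{-i-3\gamma/4}
 \qquad(0\le i\le e).
\]
If $e>d$, the left side is at least $1/q$ when $i=e$, which is impossible for
large $N$. So $\deg P\le d$, and every $n\in E'$ is locked to $P$.
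\end{proof}

\section{Counting the locked positions}

For $D\ge2$, put
\[
 \ell_D=\left\lceil\left(2+\frac{\gamma}{4d}\right)\log_bD\right\rceil.
\]
If $D\le N^{d+\gamma/4}$, then $\ell_D\le\ell$, because $\lambda\ge2d$.

\begin{lemma}[Coalescence]\label{lem:coalescence}
Let $D$ and $N$ be large. Suppose that $n,n'\in I$ have the same $\ell_D$-word
and are locked to polynomials $P,P'$ with denominators $q,q'\in[D,2D)$. Then
$P=P'$.
\end{lemma}

\begin{proof}
Suppose not, and let $i$ be the largest index at which their coefficients
differ. Let $q_+$ be the least common denominator of their shared coefficients
of index greater than $i$, with $q_+=1$ if $i=d$. The part of $q_+P$ of degree
at most $i$ has denominator $q/q_+$, and it takes integer values at $dJ$
points of $I$. Therefore
\[
 q/q_+\le N^{i+\gamma/4}.
\]
This follows from Lemma~\ref{lem:spacing} if $i\ge1$, and if $i=0$ the part in
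question is an integer constant.

The distinct numbers $q_+[x^i]P$ and $q_+[x^i]P'$ have denominators dividing
$q/q_+$ and $q'/q_+$. Consequently,
\[
 |[x^i](P-P')|\ge\frac{q_+}{qq'}
 \ge\max\left\{\frac1{4D^2},\ \frac{N^{-i-\gamma/4}}{2D}\right\}.
\]
On the other hand,~\eqref{eq:close} and~\eqref{eq:locked} give
\[
 |[x^i](P-P')|\ll(\log D)^dD^{-2-\gamma/(4d)}+D^{-1}N^{-i-\gamma/2}.
\]
These bounds are incompatible when $D$ and $N$ are large.
\end{proof}

\begin{proposition}[Positions with few words]\label{prop:count}
Fix $C_1\ge1$, $\rho>0$ and $\kappa_0>0$ with $(2+\gamma)\kappa_0<(1-\gamma)/d$.
There is a constant $D_1$ such that the following holds for large $N$. Let
$0\le\kappa\le\kappa_0$ and $G\subseteq I$. Suppose that, for each
$1\le j\le\ell$, the positions of $G$ have at most $C_1b^{\kappa j}$ different
$j$-words. Then all but
\[
 \rho W+O(W^\gamma b^{\kappa\ell})
\]
elements of $G$ are locked to a polynomial of denominator less than $D_1$.
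\end{proposition}

\begin{proof}
Lemma~\ref{lem:locking} bounds the number of unlocked positions of $G$ by
$O(W^\gamma b^{\kappa\ell})$. Let $D$ be a large power of two, and consider the
polynomials with denominator in $[D,2D)$ to which some position of $G$ is
locked. If there are any, then $\ell_D\le\ell$ by~\eqref{eq:qbound}, and
Lemma~\ref{lem:coalescence} shows that their number is
$O(D^{(2+\gamma)\kappa_0})$.

Let $q$ be the denominator of one of them and put $Z=q^{(1-1/J)/d}\le W$. By
Lemma~\ref{lem:spacing}, this polynomial takes integer values at no more than
$dJ(1+W/Z)\ll WD^{-(1-\gamma)/d}$ points of $I$. If $D_1$ is a large power of
two, the denominators $q\ge D_1$ therefore account for
\[
 \ll W\sum_{\substack{D\ge D_1\\ D\ \mathrm{dyadic}}}
 D^{(2+\gamma)\kappa_0-(1-\gamma)/d}
\]
positions. The exponent is negative, so a suitable $D_1$ makes this at most
$\rho W$.
\end{proof}

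\begin{lemma}[Bounded denominators]\label{lem:periodic}
Suppose that $H=b-1$, and fix $D_1$. If $N$ is large and some $n\in I$ is
locked to a polynomial of denominator less than $D_1$, then $(a_n)$ is
eventually periodic.
\end{lemma}

\begin{proof}
Otherwise there are integers $n_\nu\to\infty$, sequences $\beta^{(\nu)}$ in
$\{0,\ldots,b-1\}$ that are not eventually periodic, and polynomials $P_\nu$ of
denominator less than $D_1$, such that
\[
 \|P_\nu-F_{\beta^{(\nu)}}\|\to0,\qquad P_\nu(n_\nu)=F_{\beta^{(\nu)}}(n_\nu).
\]
The $P_\nu$ belong to a finite set. Passing to a subsequence, assume that
$P_\nu=P$ and that $\beta^{(\nu)}$ converges termwise to $\alpha$. Then
$P=F_\alpha$. The coefficient of $x^d$ shows that $\sum_j\alpha_jb^{-j}$ is
rational, so $\alpha$ is eventually periodic. In particular, the numbers
$\xi_j=\sum_{i\ge1}\alpha_{j+i}b^{-i}\in[0,1]$ take finitely many values.

Write $n=n_\nu$ and $\beta=\beta^{(\nu)}$. Let $j=j_\nu$ be the first index with
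$\beta_j\ne\alpha_j$, so that $j_\nu\to\infty$. Divide the equation
$F_\beta(n)=F_\alpha(n)$ by $w(n+j)b^{-j}$. Since
$w(n+j+i)/w(n+j)=1+O(i^d/n)$ for $i\ge1$, we obtain
\[
 \beta_j-\alpha_j=\xi_j-\sum_{i\ge1}\beta_{j+i}b^{-i}+O(1/n).
\]
The sum lies in $[0,1]$. For large $\nu$ it follows that either
$\beta_j>\alpha_j$ and $\xi_j=1$, or $\beta_j<\alpha_j$ and $\xi_j=0$. In both
cases $\alpha_j\ne\alpha_{j+1}=\alpha_{j+2}=\cdots$. At most one $j$ has this
property, contrary to $j_\nu\to\infty$.
\end{proof}

To produce the sets $G$ we use the usual covering argument for the one-sided
maximal inequality.

\begin{lemma}[Small forward averages]\label{lem:averages}
Let $1\le s\le W$ be an integer, let $\tau>0$ and $0<\sigma<1$, and suppose that
$f\ge0$ satisfies $\sum_{N<n\le N+W}f(n)\le(1-\sigma)\tau W$. Then at least
$\sigma W-s$ integers $n\in[N,N+W-s]$ satisfy
\begin{equation}\label{eq:good}
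 f(n+1)+\cdots+f(n+j)\le\tau j\qquad(1\le j\le s).
\end{equation}
\end{lemma}

\begin{proof}
Start at $n=N$. If~\eqref{eq:good} holds at $n$, move to $n+1$. Otherwise move
to $n+j$, where $j$ violates it. Stop after passing $N+W-s$. The steps of the
second kind have total length at most $(1-\sigma)W$, and all the steps together
have length greater than $W-s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\theta=\log W/\log N$ and
\[
 \kappa_0=\frac{1-\eps/2}{\lambda},\qquad \kappa=\theta\kappa_0,\qquad
 \tau=\kappa\log b.
\]
Since $\kappa_0<1/(2d)$, we can fix $\gamma\le\eps/8$ with
$(2+\gamma)\kappa_0<(1-\gamma)/d$. Choose $C$ so that $\ell\le\eps W/4$ whenever
$W\ge C\log N$.

Suppose that the asserted inequality fails. Then $h_r(N,W)\le(1-\eps/2)\tau$.
Let $\pi(a\mid u)$ be the empirical conditional probability on the window that
$a_n=a$, given $(a_{n-r},\ldots,a_{n-1})=u$. For blocks $u$ that do not occur,
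let $\pi(\,\cdot\mid u)$ be any probability distribution. The function
\[
 f(n)=-\log\pi(a_n\mid a_{n-r},\ldots,a_{n-1})
\]
has mean $h_r(N,W)$ on the window. Lemma~\ref{lem:averages}, with $s=\ell$,
gives a set $G\subseteq I$ of at least $\eps W/4$ positions
satisfying~\eqref{eq:good}.

For $n\in G$ and $j\le\ell$, the $j$-word at $n$ has probability at least
$e^{-\tau j}$ under the Markov chain $\pi$ started from
$(a_{n-r+1},\ldots,a_n)$. There are at most $b^r$ starting blocks, so $G$ has at
most $b^rb^{\kappa j}$ different $j$-words. Moreover,
\[
 W^\gamma b^{\kappa\ell}\ll W^{\gamma+(1-\eps/2)(1+\gamma/\lambda)}
 \le W^{1-\eps/4}.
\]
Apply Proposition~\ref{prop:count} with $C_1=b^r$ and $\rho=\eps/8$. For large
$N$, some position of $G$ is locked to a polynomial of denominator less than
$D_1$. By Lemma~\ref{lem:periodic} the sequence is eventually periodic, a
contradiction.
\end{proof}

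The remaining proofs use the standard estimate
\begin{equation}\label{eq:words}
 \#\{u\in\{0,\ldots,H\}^j:\ u\text{ has at most }\tau j\text{ nonzero letters}\}
 \le e^{jh(\tau)}H^{\tau j}\qquad(0<\tau\le\tfrac12).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:almostall}]
Choose $\delta<\tau<\delta_1$, and put $\sigma=1-\delta/\tau$ and
$\kappa=h(\tau)/\log b<1/\lambda$. Fix $\gamma$ with
$\gamma+\kappa(\lambda+\gamma)<1$ and $(2+\gamma)\kappa<(1-\gamma)/d$. For a
large integer $X$, put $s=\lceil(\lambda+\gamma)\log_b(2X)\rceil$. Let $G$ be the
set of $n\in[X,4X]$ satisfying~\eqref{eq:good} with $f=\mathbf1_S$. Apply
Proposition~\ref{prop:count} and Lemma~\ref{lem:periodic} on $[X,2X]$ and on
$[2X,4X]$, using~\eqref{eq:words} to count the words. Since $\rho$ is arbitrary,
$|G|=o(X)$.

Choose $C$ so that $C\log X\ge2s/\sigma$ for large $X$. Call $N$ exceptional if
$|S\cap(N,N+W]|<\delta W$ for some $W$ with $C\log N\le W\le N$. If also
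$N\in[X,2X]$, then $[N,N+W)$ contains at least $\sigma W/2$ points of $G$, by
Lemma~\ref{lem:averages}. Select such an interval for the least exceptional
$N\in[X,2X]$, then for the least one not yet covered, and so on. The selected
intervals are disjoint and cover all exceptional $N\in[X,2X]$. Their total
length is at most $2|G|/\sigma=o(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(1)]
Take $\gamma=1/10$, $\kappa_0=1/(2\lambda)$, $C_1=1$ and $\rho=1/8$, and let
$D_1$ be given by Proposition~\ref{prop:count}. Choose $C$ so that
$\ell\le W/4$. Put $\kappa=\theta\kappa_0$ and $\tau=2c\theta/\log(e/\theta)$.
Since $h(\tau)\le\tau\log(e/\tau)$, a sufficiently small $c$ ensures that
\[
 \tau\le\tfrac12,\qquad h(\tau)+\tau\log H\le\kappa\log b
\]
for all $0<\theta\le1$.

If the bound fails, Lemma~\ref{lem:averages} with $f=\mathbf1_S$, $s=\ell$ and
$\sigma=1/2$ gives a set $G$ of at least $W/4$ positions
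satisfying~\eqref{eq:good}. We have $W^\gamma b^{\kappa\ell}=o(W)$.
By~\eqref{eq:words} and Proposition~\ref{prop:count}, some $n\in G$ is locked to
a polynomial $P$ of denominator less than $D_1$. As $\tau\le2c$,
condition~\eqref{eq:good} gives $a_{n+j}=0$ for $1\le j<1/(2c)$ when $N$ is
large. The constant $D_1$ does not depend on $c$, so by~\eqref{eq:close} we may
choose $c$ small enough that $\|F_n\|<1/(2D_1)$. Then~\eqref{eq:locked} gives
$\|P\|<1/D_1$, so $P=0$. Thus $R_n=0$, contrary to Lemma~\ref{lem:carries}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Put $T_0=\lfloor(\log_bQ)/(d+1)\rfloor$. The identity
$\sum_{m\ge0}\binom mi B^{-m}=B/(B-1)^{i+1}$ shows that the denominator of
$A_p\Phi_{b,p}(T_0\N)$ divides $(b^{T_0}-1)^{d+1}\le Q$. Hence
$c_\theta(Q)\le1/T_0$. By Corollary~\ref{cor:main}, sets that are not eventually
periodic do not affect the infimum once $Q$ is large. For the other sets the
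quantity being minimized is the density, so $c_\theta(Q)=c_1(Q)$.

Let $S$ be infinite and eventually periodic, with least period $T$ and
$Q(\eta)\le Q$, and let $\delta$ be its density. Put $B=b^T$ and
$\xi_n=\sum_{j\ge1}\mathbf1_S(n+j)b^{-j}$, and fix a large $n$. For $m\ge0$,
\[
 u(m)=R_{n+mT}/Q(\eta)=F_n(n+mT)/Q(\eta)
\]
is a polynomial in $m$ of degree $d$. The carry recurrence gives
$Bu(m)-u(m+1)\in\Z$. Write $u_i=\Delta^iu(0)$, where $\Delta$ is the forward
difference, and let $\omega$ be the leading coefficient of $A_pp$. Then
\[
 (B-1)u_i-u_{i+1}\in\Z\quad(0\le i\le d),\qquad
 u_d=\omega\,d!\,T^d\xi_n,\qquad u_{d+1}=0.
\]
The denominator $q$ of $u_d$ therefore divides $B-1$. Let $v$ be the valuation
at a prime dividing $q$. Downward induction gives $v(u_i)=v(u_{i+1})-v(B-1)<0$
for $i<d$, so $v(u_0)\le-(d+1)v(q)$. Since $Q(\eta)u_0\in\Z$, we conclude that
\begin{equation}\label{eq:power}
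 q^{d+1}\mid Q(\eta).
\end{equation}
Thus the denominator $q_0$ of $\xi_n$ is at most $\omega\,d!\,T^dQ^{1/(d+1)}$.

The numbers $\xi_n,\ldots,\xi_{n+T-1}$ are positive multiples of $1/q_0$. They
are distinct, because $(B-1)\xi_{n+i}$ is the integer whose base-$b$ digits form
the $T$-word at $n+i$, and $T$ is minimal. Put $j=\lfloor\log_bq_0\rfloor+1$.
The $j$-words at $n,\ldots,n+T-1$ are then distinct and nonzero. On average
they contain $\delta j$ ones, so $\delta j\ge1$.

We may assume that $\delta\le1/T_0\le1/4$. At least half of these words contain
at most $2\delta j$ ones, so $T\le2e^{jh(2\delta)}$ by~\eqref{eq:words}. The
bound for $q_0$ now gives
\[
 j\le\frac{\log_bQ}{d+1}+\frac{d\,h(2\delta)}{\log b}\,j+O_{b,p}(1).
\]
Since $h(2\delta)\ll_{b,d}(\log\log Q)/\log Q$, it follows that
\[
 \frac1\delta\le j\le\frac{\log_bQ}{d+1}+O_{b,p}(\log\log Q).\qedhere
\]
\end{proof}

\paragraph{Example.}
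The nonperiodic case does occur. Each term of $\sum n2^{-n}$ is at most the sum
of the later terms, so the greedy algorithm gives an infinite set $S$ with
$\Phi_{2,x}(S)=1/3$. If $S$ had eventual least period $T$,
then~\eqref{eq:power} would give $q=1$. The $T$ distinct numbers $\xi_{n+i}$
would lie in $(0,1]\cap T^{-1}\Z$, so one of them would equal $1$. Then $S$
would be cofinite and its sum dyadic, which is false.

\section{Constructing sparse windows}

In this section $w=A_pp$, with leading coefficient $\omega>0$, and implied
constants depend only on $b,p$. Put $H_0=(b+1)^{d+1}$. We shall construct
bounded integers $a_n\ge0$ together with integer errors $\eps_n$. The errors are
\emph{admissible} if $|\eps_n|<b$ for all $n$, and if $\eps_n\ne0$ only when
$n>d$ and $a_{n-d},\ldots,a_n\ge H_0$.

\begin{lemma}[Absorbing the errors]\label{lem:absorb}
Suppose that $0\le a_n\le H_1$, that the errors are admissible, and that
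$\sum_n(a_nw(n)+\eps_n)b^{-n}$ is rational. Then there are integers
$0\le\widetilde a_n\ll H_1$, with the same support as $(a_n)$, for which
$\sum_n\widetilde a_nw(n)b^{-n}$ is rational.
\end{lemma}

\begin{proof}
Put $M=b^dd!\,\omega$ and
\[
 \widetilde a_n=Ma_n+\sum_{i=0}^d(-1)^i\binom di b^{d-i}\eps_{n+i}.
\]
The last sum has absolute value less than $H_0$, and it vanishes unless
$a_n\ge H_0$. This gives the assertions about size and support. The $d$th
difference of $w$ is $d!\,\omega$, so
$\sum_n\widetilde a_nw(n)b^{-n}=M\sum_n(a_nw(n)+\eps_n)b^{-n}$.
\end{proof}

We control the sum through the integer recurrence
\begin{equation}\label{eq:relaxed}
 R_n=bR_{n-1}-a_nw(n)-\eps_n.
\end{equation}
Choose $n_0$ so that $0<w(n-1)\le w(n)\le\frac43w(n-1)$ for $n>n_0$.

\begin{lemma}[Steering]\label{lem:steer}
Let $n\ge n_0$ and $1\le R_n\le w(n)$. Let $N$ be sufficiently large in terms of
$n$, and let $R\in[1,w(N)]$ be an integer. Then one can choose $0\le a_m\ll1$
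and admissible $\eps_m$, for $n<m\le N$, so that $R_N=R$.
\end{lemma}

\begin{proof}
First take $\eps_m=0$ and $a_m=\max\{0,\lfloor bR_{m-1}/w(m)\rfloor-2H_0\}$.
Inductively $0<R_m<(2H_0+1)w(m)$, so the $a_m$ are bounded. While $a_m=0$, the
ratio $R_m/w(m)$ grows by a factor of at least $3/2$ at each step. Hence some
$a_m$ is positive. For any such $m$ we have $R_m\ge2H_0w(m)$, which gives
$a_{m+1}\ge H_0$. Thus $a_m\ge H_0$ beyond a point bounded in terms of $n$.

The resulting difference $R_N-R$ is $O(N^d)$. Write it as
$\sum_i\eps_{N-i}b^i$, with $|\eps_{N-i}|<b$ and $0\le i\ll\log N$. These errors
are admissible for large $N$. Inserting them, with the $a_m$ unchanged, replaces
$R_N$ by $R$.
\end{proof}

\begin{lemma}[A sparse passage]\label{lem:passage}
Let $g$ be a large integer, and let $U\ge g$ be an integer. Put
\[
 X=b^g,\qquad A=U^{3d+1},\qquad Y=A^{d+1},\qquad N=A(X-1),
\]
and suppose that $Y\le X^{1/2}$. There are an integer $R_N\in[1,w(N)]$ and a
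choice of $0\le a_n\ll1$ and admissible $\eps_n$, for $N<n\le N+Ug$, such that
$1\le R_{N+Ug}\le w(N)$ and
\[
 \#\{n\in(N,N+W]:a_n\ne0\}\ll\frac{\log U}{g}\,W\qquad(1\le W\le Ug).
\]
\end{lemma}

\begin{proof}
Let $m$ be the largest integer with $H_0b^m\le Y/2$. Then $m\le g$ and
$m\ll\log U$. Every integer $c\in[Y/2,2Y]$ can be written as
\begin{equation}\label{eq:cluster}
 c=\sum_{0\le i<m}e_ib^i,\qquad H_0\le e_i\ll1.
\end{equation}
Indeed, subtract $H_0\sum_{i<m}b^i$ and expand the remainder in base $b$, leaving
the overflow in the top digit.

Write $w(N+t)=\sum_{j=0}^dN^jw_j(t)$, where $w_j=w^{(j)}/j!\in\Z[t]$ and
$w_d=\omega$. We shall choose integers $c_1,\ldots,c_{U+d}\in[Y/2,2Y]$. Let
$e_{k,i}$ be the digits of $c_k$ in~\eqref{eq:cluster}, and put
\[
 c_k^{(j)}=\sum_{0\le i<m}e_{k,i}b^iw_j(kg-i),\qquad
 V_k^{(j)}=\sum_{i=j}^dA^i\Delta^{i-j}c_k^{(i)},
\]
where $\Delta$ is the forward difference in $k$. Thus $c_k^{(d)}=\omega c_k$ and
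$c_k^{(j)}\ll YU^{2d}$. With $V_k^{(d+1)}=0$, we have
\begin{equation}\label{eq:V}
 V_k^{(j)}-\Delta V_k^{(j+1)}=A^jc_k^{(j)}\qquad(0\le j\le d).
\end{equation}

Start with $c_1=\cdots=c_d=Y$. The integer $V_k^{(0)}$ equals
$\omega A^dc_{k+d}$ plus terms that depend only on the earlier choices. For
$k=1,\ldots,U$ in turn, choose $c_{k+d}\in\Z$ so that
$|V_k^{(0)}|\le\omega A^d$. Provided the earlier choices lie in $[Y/2,2Y]$, this
gives
\[
 \Delta^dc_k\ll1+YU^{2d}/A\ll YU^{-d-1}.
\]
Summing $d$ times yields $c_{k+d}-Y\ll Y/U$. For large $U$, the new value also
lies in $[Y/2,2Y]$, so the induction continues.

For $1\le k\le U+1$, put $T_k=\sum_{j=1}^d(X-1)^{j-1}V_k^{(j)}$. We have
$V_k^{(d)}\asymp A^dY$ and $V_k^{(j)}\ll A^dY$. Hence $T_k$ is a positive integer
of order $N^dY/X$, and $T_k\le w(N)$ for large $g$. For $k\le U$,
equation~\eqref{eq:V} and $N=A(X-1)$ give
\begin{equation}\label{eq:telescope}
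\begin{aligned}
 XT_k-T_{k+1}&=(X-1)T_k-\Delta T_k=\sum_{j=0}^dN^jc_k^{(j)}-V_k^{(0)}\\
 &=\sum_{0\le i<m}e_{k,i}b^iw(N+kg-i)-V_k^{(0)}.
\end{aligned}
\end{equation}

Set $a_{N+kg-i}=e_{k,i}$ for $1\le k\le U$ and $0\le i<m$. Since
$b^m\gg A^{d+1}$, for large $U$ we can write
\[
 -V_k^{(0)}=\sum_{0\le i<m-d}\eps_{N+kg-i}b^i,\qquad|\eps_{N+kg-i}|<b.
\]
Set all other digits and errors in the passage equal to zero. The errors are
admissible. If $R_N=T_1$, then~\eqref{eq:relaxed} and~\eqref{eq:telescope} give
$R_{N+kg}=T_{k+1}$ for $k\le U$. The support consists of the last $m$ positions
in each block of length $g$, so it has at most $mW/g$ points in $(N,N+W]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(2)]
There are infinitely many $g$ with $\phi(b^{2g})\ge\phi(b^g)/3$. Otherwise
$\phi(b^{2^i})=O(3^{-i})$, which contradicts $\phi(N)\ge1/\log N$ for large $N$.
For such $g$, take $U=\lceil b^{2g\phi(b^g)}\rceil$. When $g$ is large, we have
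$U\ge(g\log b)^2\ge g$, and $Y\le X^{1/2}$ because $\phi\to0$. So
Lemma~\ref{lem:passage} applies. Its location satisfies $b^g\le N\le b^{2g}$,
and therefore
\[
 N^{\phi(N)}\le U,\qquad \frac{\log U}{g}\ll\phi(b^g)\le3\phi(N).
\]
Thus the passage has the required sparsity.

Take $a_n=\eps_n=0$ for $n\le n_0$, and put $R_{n_0}=1$. Use
Lemma~\ref{lem:steer} to reach the initial value of such a passage, traverse the
passage, and repeat with a much larger $g$. At the ends of the passages,
$R_nb^{-n}\to0$. Hence~\eqref{eq:relaxed} gives
$\sum_n(a_nw(n)+\eps_n)b^{-n}=b^{-n_0}$. The digits are bounded in terms of $b,p$
and have infinite support, so Lemma~\ref{lem:absorb} completes the proof.
\end{proof}

This construction needs repeated terms in order to absorb the errors. For sets
we have the following shorter passages.

\begin{proposition}[A local obstruction for sets]\label{prop:sets}
For every large integer $g$, put $N=2^{g-1}-g^2-1$. There is an infinite set $S$
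with $\sum_{n\in S}(2n+1)2^{-n}\in\{1,2,3,4\}$ such that
\[
 |S\cap(N,N+kg]|\le3k^2\log_2g
 \qquad\text{for all integers }1\le k\le\frac{g}{3\log_2g}.
\]
\end{proposition}

\begin{proof}
We construct $a_n\in\{0,1\}$ and positive integers $R_n$ with
$R_n=2R_{n-1}-(2n+1)a_n$. For $N<n\le N+g^2$, write $2n+1=2^g-u_n$, where
$1\le u_n\le2g^2$. Start with $R_N=1$. Given $c=R_{N+(k-1)g}<2^g$, let
$a_{N+kg-i}$ be the $i$th binary digit of $c$, for $0\le i<g$. Then
\[
 R_{N+kg}=\sum_{0\le i<g}a_{N+kg-i}2^iu_{N+kg-i}\in[1,2g^2c].
\]
Throughout the stated range, $R_{N+kg}\le(2g^2)^k\le2^{g+1}/g\le2N+1$, so the
process continues. The $k$th block has at most $3k\log_2g$ ones, which gives the
required count.

After the last block, take $a_n=1$ exactly when $2R_{n-1}>2n+1$. This keeps
$1\le R_n\le2n+1$, and so produces infinitely many ones. For $n=N,N-1,\ldots,1$,
choose $a_n\equiv R_n\pmod2$ and put $R_{n-1}=(R_n+(2n+1)a_n)/2$. The sum of the
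series is the positive integer $R_0$, which is less than
$\sum_{n\ge1}(2n+1)2^{-n}=5$.
\end{proof}

The cutoffs in Theorems~\ref{thm:main} and~\ref{thm:range}(1) depend on the
rational value but not on the set. Proposition~\ref{prop:sets} shows that, with
such a cutoff,~\eqref{eq:wang} cannot hold in general for windows of length
$o((\log N)^2/\log\log N)$. Since the set there varies with $N$, the proposition
does not exclude such a bound with a cutoff depending on $S$.

\end{document}
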